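# Parametric amplification despite collisions: a bound for all times and all volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the induced particle number density $n(t)$ of the $\lambda\phi^4/4!$ model on a lattice of any dimension, without truncating the quantum dynamics. If the classical zero mode is parametrically unstable and $\lambda$ is small, we prove that the integral of $n$ over every time interval of length $C_0\ln(1/\lambda)$ is at least $c/\lambda$. The constants do not depend on the volume, on the position of the interval, or on the state at given energy density.

## I. Introduction

A scalar field far from equilibrium is conveniently split into a zero mode and the fluctuations around it. An oscillating zero mode can drive the fluctuations into parametric resonance, which is the mechanism of preheating [1,2]. The linear mode equations describe the onset of this process, and mean-field approximations add the back reaction of the produced particles [3].

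The effect of collisions is harder to determine. Ahrensmeier, Baier and Dirks [4] added sunset terms to a model in zero spatial dimensions and found that the amplification disappears. Their approximation breaks down at $t\approx11$, and they left late times and $d>0$ open. Classical lattice simulations [5] and the two-particle irreducible $1/N$ expansion [6] instead give particle densities of order $1/\lambda$. These methods follow the evolution in detail, but do not bound their deviation from the exact quantum theory at late times.

Controlled expansions around coherent states [7] are restricted to times of order $\ln(1/\lambda)$. For a fixed number of degrees of freedom, it is also known that even stationary states must keep a logarithmically small weight away from an unstable orbit [8], with related estimates for normally hyperbolic sets [9]. Those estimates do not control the dependence on the number of degrees of freedom, so they give no bound on a particle *density*.

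Here we show that the exact lattice theory, in any dimension $d$, satisfies

$$\int_{t_0}^{t_0+C_0\ln(1/\lambda)}n(t)\,dt\ \ge\ \frac c\lambda \tag{1}$$

for all $t_0$ and uniformly in the volume. To our knowledge, no bound with both properties was available.

The balance behind the proof comes from hyperbolic dispersion estimates [10]. Summing amplitudes in absolute value costs half of the classical expansion rate, whereas staying near the orbit is suppressed at the full rate [11]. To make this balance extensive we use Gaussian wave packets with random centres, in the spirit of [12], the idea of determining modes [13], and Cwikel's singular value argument [14].

Section II derives the estimates. Section III combines them and applies the result to the preheating example of [2,4].

## II. Quantum statistical lattice model with all collisions

On a periodic cubic lattice with $V$ sites, let

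$$H=\sum_x\Big[\tfrac12\hat\pi_x^2+\tfrac12\hat\phi_x(K\hat\phi)_x+\frac{\lambda}{4!}\hat\phi_x^4\Big],\qquad K=m^2-J\nabla^2 ,$$

where $\nabla^2$ is the lattice Laplacian. The eigenvalues of $K$ are $\omega_k^2=m^2+4J\sum_i\sin^2(k_i/2)$. We use real orthonormal Fourier modes $e_k(x)$, for which $|e_k(x)|\le\sqrt{2/V}$ and $\sum_ke_k(x)^2=1$.

Put $\hbar\equiv\lambda/6$. In expectation values of site operators, $\langle\cdot\rangle$ includes the average over sites. We decompose

$$\sqrt\hbar\,\hat\phi_x=\varphi(t)+\hat X_x,\qquad \sqrt\hbar\,\hat\pi_x=\dot\varphi(t)+\hat Y_x,\qquad \langle\hat X\rangle=\langle\hat Y\rangle=0 ,$$

so that $[\hat X_x,\hat Y_y]=i\hbar\delta_{xy}$. As in [4], the induced particle number counts the quanta of the fluctuation. With $a=(\hat X+i\hat Y)/\sqrt{2\hbar}$,

$$n(t)=\langle a^\dagger a\rangle=\frac{\langle\hat X^2+\hat Y^2\rangle}{2\hbar}-\frac12 . \tag{2}$$

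Any other fixed reference frequency changes $n+\frac12$ only by a bounded factor.

For a state $\rho$, let $E=\hbar\,\mathrm{Tr}(\rho H)/V$. Let $\varphi_E$ be the periodic classical solution whose energy $E_{cl}=\frac12\dot\varphi^2+\frac12m^2\varphi^2+\frac14\varphi^4$ equals $E$. Denote by $\mu_k\ge0$ the Floquet exponent of

$$\ddot\chi+(\omega_k^2+3\varphi_E^2)\chi=0 . \tag{3}$$

We fix $d$, $m\ge0$, $J>0$, a compact interval $I\subset(0,\infty)$, and numbers $\bar\mu_0>0$ and $C_0>2/\bar\mu_0$. The resonance condition is

$$E\in I,\qquad \bar\mu\equiv\frac1V\sum_k\mu_k\ \ge\ \bar\mu_0 . \tag{4}$$

Set $\eta=\frac1{10}(\bar\mu_0/2-1/C_0)$, and let $\mu_*\ge1$ bound all $\mu_k$ for $E\in I$. Constants $C$ depend only on the fixed data. Four further constants, an integer $\tau$ and $A,\epsilon,\epsilon_1>0$, will be chosen in this order, again depending only on those data. Constants $C_\tau$ may depend on $\tau$. The symbols $o(1)$ and $o(VT)=o(1)VT$ refer to $\lambda\to0$, uniformly in $V$ and $\rho$.

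Let $T$ be the largest multiple of $\tau$ with $T+2\le C_0\ln(1/\lambda)$, and write $\iint=\sum_x\int_0^Tdt$.

We may assume that $\rho$ is supported on finitely many eigenvectors of $H$, which are Schwartz functions. Indeed, any state of finite energy is a limit of such states in the energy norm. Then $n(t)$ converges uniformly in $t$, and (4) persists with slightly changed $I$ and $\bar\mu_0$.

**Back reaction.** The zero mode obeys the exact equation

$$\ddot\varphi+m^2\varphi+\varphi^3=-j,\qquad j=3\varphi\langle\hat X^2\rangle+\langle\hat X^3\rangle .$$

In the frame displaced by the zero mode, the evolution is generated by $\hbar^{-1}[H_2+\sum_xw(\hat X_x)]$, where

$$H_2=\tfrac12\sum_x\big[\hat Y_x^2+\hat X_x\big((K+3\varphi^2)\hat X\big)_x\big],\qquad w(X)=\varphi X^3+\tfrac14X^4-jX .$$

Energy conservation reads $E=E_{cl}+\mathcal E$, with

$$\mathcal E=\big\langle\tfrac12\hat Y^2+\tfrac12\hat XK\hat X+\tfrac16\hat X^2(\hat X+3\varphi)^2+\tfrac1{12}\hat X^4\big\rangle .$$

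Define $\nu=\langle\hat X^2+\hat X^4+\hat Y^2\rangle$. All terms in the energy are nonnegative, so $\varphi$, $\dot\varphi$ and $\nu$ are bounded, and $\mathcal E+\langle\hat X^2\rangle$ is comparable to $\nu$. Since $\dot{\mathcal E}=\dot\varphi j$, $|j|\le C\nu$ and $|\partial_t\langle\hat X^2\rangle|\le\nu$, we obtain

$$n(t)\le C/\lambda,\qquad \nu(t)\le Ce^{C|t-t'|}\nu(t') . \tag{5}$$

The virial identity is

$$\tfrac12\partial_t\langle\hat X\hat Y+\hat Y\hat X\rangle=\langle\hat Y^2-\hat X(K+3\varphi^2)\hat X-3\varphi\hat X^3-\hat X^4\rangle .$$

Integrate it against a smooth cutoff equal to one on $[0,T]$ and supported in $[-1,T+1]$. Using $3|\varphi X^3|\le\frac12X^4+CX^2$, we find

$$\int_0^T\nu\,dt\le C\int_{-1}^{T+1}\langle\hat X^2+\hat Y^2\rangle\,dt . \tag{6}$$

For the rest of this section we suppose that

$$\int_0^T\nu\,dt\le\epsilon_1\le\epsilon\le1 . \tag{7}$$

This will lead to a contradiction. By (5), it implies $\nu\le C\epsilon_1$ on $[0,T]$.

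**Mode functions.** Let $M_k(t,t')$ be the $2\times2$ propagator of (3) with $\varphi_E$ replaced by the true zero mode $\varphi$. We claim that, for small $\epsilon_1$ and times in $[0,T]$,

$$\|M_k(t,t')\|\le Ce^{\max(\mu_k,\eta)|t-t'|} . \tag{8}$$

We also claim that for $\mu_k\ge\eta$ this equation has real solutions with

$$s_k\dot u_k-u_k\dot s_k=1,\qquad |u_k|+|\dot u_k|\le Ce^{\mu_kt},\qquad |s_k|+|\dot s_k|\le Ce^{-\mu_kt} . \tag{9}$$

Both statements hold for the periodic equation (3), whose propagator we call $M_k^0$. For $\mu_k\ge\eta/2$ its two Floquet multipliers are uniformly separated. For $\mu_k<\eta/2$ one has $\|M_k^0\|\le C(1+|t-t'|)e^{\mu_k|t-t'|}$.

In energy-angle variables near the orbit, $E-E_{cl}$ and $j$ are $O(\nu)$. Hence $\varphi(t)=\varphi_E(\vartheta(t))+O(\nu)$ with $\dot\vartheta=1+O(\nu)$. Every solution $\xi=(\chi,\dot\chi)$ of the perturbed equation therefore satisfies

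$$\xi(t)=M_k^0(\vartheta(t),\vartheta(t'))\xi(t')+\int_{t'}^tM_k^0(\vartheta(t),\vartheta(t''))\,O(\nu(t''))\,\xi(t'')\,dt'' .$$

Gronwall's inequality and (7) give (8). For (9), match $u_k$ to the growing Floquet solution at time $0$, and $s_k$ to the decaying one at time $T$. The same formula shows that they deviate from these solutions by at most $C\epsilon_1e^{\pm\mu_kt}$. Their Wronskian is thus $1+O(\epsilon_1)$ and can be normalized.

**Damped evolution.** Define

$$D(X)=X^2+X^4,\qquad \mathcal N=\hbar\sum_xa_x^\dagger a_x,\qquad \Gamma=4\mu_*T/\epsilon .$$

For $\mathrm{Re}\,z>0$, add $-iz\sum_xD(\hat X_x)$ to the generator. The resulting operators are maximally dissipative on the domain of the quartic oscillator, smooth in $t$ and analytic in $z$. They generate contractions $U_z(t,t')$ [15], which are analytic in $z$ by Duhamel's formula.

With $\rho$ taken in the displaced frame, put

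$$\mathcal A_z=e^{-z\mathcal N/\Gamma}\,U_z(T,0)\,e^{-z\mathcal N/\Gamma},\qquad F(z)=\mathrm{Tr}\big[\rho\,U_0(T,0)^\dagger\mathcal A_z\big] .$$

Then $|F|\le1$, and $F(z)=1-Qz+o(z)$ for real $z\downarrow0$, where

$$Q=V\int_0^T\langle D(\hat X)\rangle\,dt+\frac{\hbar V}{\Gamma}\,[n(0)+n(T)]\le C\epsilon_1V . \tag{10}$$

Suppose that $\|\mathcal A_z\|\le e^{-L}$ in the region

$$\mathrm{Re}\,z\ge\Gamma/2,\qquad |z|\le\Gamma . \tag{11}$$

In the variable $1/z$, this region contains the segment $\Gamma^{-1}(1+iy)$, $|y|\le1$, on the boundary of the half-plane $\mathrm{Re}(1/z)>\Gamma^{-1}$. At the point $1/z=\Gamma^{-1}+r$, the segment has harmonic measure $\frac2\pi\arctan\frac1{\Gamma r}$. Since $\ln|F|$ is subharmonic and nonpositive, we have $\ln|F|\le-\frac{2L}\pi\arctan\frac1{\Gamma r}$ there. Letting $r\to\infty$ gives

$$Q\ge\frac{2L}{\pi\Gamma} . \tag{12}$$

It remains to bound $\|\mathcal A_z\|$ in the region (11).

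**Collisions as kicks.** Divide $[0,T]$ into blocks of length $\tau$. Within a block, let $\Omega_t$ be the vacuum $\Omega$ of $\mathcal N$, evolved with $H_2/\hbar$ from the start of the block. Let $W(P)$ be the Weyl displacement by $P=(X,Y)\in\mathbb R^{2V}$, and let $P(t)$ solve

$$\dot X=Y,\qquad \dot Y=-(K+3\varphi^2)X-w'(X) . \tag{13}$$

Expand the generator around $P(t)$. Up to a phase, the packet $e^{-z\int\sum_xD(X_x)}W(P)\Omega_t$ solves the damped Schrödinger equation, except for an error in which $\Omega_t$ is replaced by $\sum_xR_x(\hat\chi_x)\Omega_t$. Here $\hat\chi=\hat X/\sqrt\hbar$ and

$$R_x(\chi)=\frac{w(X_x+\sqrt\hbar\chi)-w(X_x)-\sqrt\hbar\,w'(X_x)\chi}{\hbar}-iz\big[D(X_x+\sqrt\hbar\chi)-D(X_x)\big] .$$

This is a polynomial $\sum_{l=1}^4R_{x,l}\chi^l$. Cauchy's formula gives

$$R_x(\hat\chi_x)\Omega_t=\int_0^{2\pi}\frac{d\theta}{2\pi}\Big(\sum_l l!\,R_{x,l}\,e^{-il\theta}\Big)\exp(e^{i\theta}\hat\chi_x)\,\Omega_t .$$

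Pulled back to the start of the block, $\hat\chi_x$ becomes $g\cdot a^\dagger+\bar g\cdot a$ with $\|g\|_{\ell^1}\le C_\tau$, because $K+3\varphi^2$ is bounded on $\ell^1$ and $\ell^\infty$. Its exponential maps $\Omega$ to a multiple of a coherent state. Consequently $\exp(e^{i\theta}\hat\chi_x)\Omega_t$ equals $W(\delta P)\Omega_t$ times a number of modulus at most $C_\tau$.

We call $\delta P$ a kick. It obeys $\|\delta P\|_{\ell^1}\le C_\tau\sqrt\hbar$ and depends on $(x,t,\theta)$, but not on $P$. Its amplitude is at most

$$r(X_x)=C_\tau\big[\,|X_x|+X_x^2+\Gamma\sqrt\hbar\,(1+|X_x|^3)\big] .$$

Iterating Duhamel's formula produces a sum over histories $\Theta=\{(x_i,t_i,\theta_i)\}_{i\le N}$, with (13) holding between kicks. The measure $d\Theta$ sums over $N$ and the sites, and integrates over ordered times and $d\theta_i/2\pi$.

At the end of each block we expand $\Omega_t$ in coherent states. It is a product of one-mode squeezed states with parameters $\sigma_k=\ln\|M_k\|$. After a rotation of $\alpha$, the overlap of one factor with $|\alpha\rangle$ has modulus

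$$(\cosh\sigma_k)^{-1/2}\exp\big[-\tfrac12(|\alpha|^2-\tanh\sigma_k\,\mathrm{Re}\,\alpha^2)\big] .$$

Its integral over $d^2\alpha/\pi$ is $2(\cosh\sigma_k)^{1/2}$. In absolute value, these expansions therefore amount to independent Gaussian jumps of $P$ and an overall factor $\mathcal J$. By (8), $\ln\mathcal J\le[\frac12(\bar\mu+\eta)+C/\tau]VT$. We fix $\tau$ so that

$$\mathcal J\le e^{(\bar\mu+3\eta)VT/2} . \tag{14}$$

Finally, insert the coherent state resolution of unity at $t=0$. In the region (11),

$$\|e^{-z\mathcal N/\Gamma}W(P)\Omega\|=\exp\Big[-\frac{1-e^{-2\hbar\,\mathrm{Re}z/\Gamma}}{4\hbar}|P|^2\Big]\le e^{-|P|^2/8} .$$

Writing $\mathbb E$ for the average over the Gaussian jumps, we arrive at

$$\|\mathcal A_z\|\le\frac{\mathcal J\,\mathcal I}{(2\pi\hbar)^V},\qquad
\mathcal I=\mathbb E\int dP_0\,d\Theta\,\prod_ir_i\;e^{-\frac\Gamma2\iint D(X)-\frac18|P_0|^2-\frac18|P_T|^2} . \tag{15}$$

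Here $r_i$ is evaluated just before the $i$-th kick.

To justify the iteration, note that any rate $\ell_x(t)\ge0$ determined by the earlier kicks defines a jump process. Its total probability is

$$\int d\Theta\,\prod_i\ell_{x_i}(t_i)\,e^{-\iint\ell}\le1 , \tag{16}$$

and the same bound holds for histories stopped at their $N$-th kick. Since $\Gamma\to\infty$ and $\Gamma\sqrt\hbar\to0$,

$$e^{\mu_*}r(X)\le\tfrac14\Gamma D(X)+o(1)\quad\text{for all }X . \tag{17}$$

Take $\ell=e^{\mu_*}r$. Because $U_z$ is a contraction, the remainder after $N$ iterations has norm at most $\mathcal Je^{-\mu_*N+o(VT)}$, which tends to zero as $N\to\infty$. Thus (15) includes collisions to all orders.

**Removing the dependence of the rates on the trajectory.** Call a trajectory *good* if

$$\iint D(X)\le\epsilon V,\qquad N\le VT,\qquad |P_0|^2,\ |P_T|^2\le16\mu_*VT . \tag{18}$$

For every other trajectory,

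$$e^{-\mu_*N-\frac\Gamma4\iint D-\frac1{16}|P_0|^2-\frac18|P_T|^2}\le e^{-\mu_*VT} .$$

By (16) and (17), the other trajectories contribute at most $e^{-\mu_*VT+o(VT)}$ to $\mathcal I$.

For a good trajectory, consider the cells $\{x\}\times[t,t+1)$ with integer $t$. In each cell let

$$\kappa_x(t)=\sum_i\big[\delta X_{i,x}+(t-t_i)\delta Y_{i,x}\big],$$

summed over all earlier kicks in the same unit time interval. This function depends only on $\Theta$.

The difference $X^\circ=X-\kappa$ is $C^1$ in the cell, and its second derivative is the force in (13). The mean value theorem gives

$$B\equiv\sup_{\rm cell}|X^\circ|+\sup_{\rm cell}|\dot X^\circ|\le C\int_{\rm cell}\big(|X^\circ|+|\ddot X^\circ|\big) .$$

By (7), (18) and the Cauchy–Schwarz inequality, for small $\lambda$,

$$\sum_{\rm cells}B\le C\iint(|X|+|X|^3+|j|)+C_\tau\sqrt\hbar\,N\le CV\sqrt{\epsilon T} .$$

Put $\delta=A\sqrt{\epsilon/T}$ and $p=\lfloor B/\delta\rfloor$, so that $\sum p\le CVT/A$. We approximate $X^\circ$ within $2\delta$ by a step function $\Xi$. If $p=0$, take $\Xi=0$ in that cell. Otherwise divide the cell into $p+1$ equal parts and round the initial value in each part to $\delta\mathbb Z$. This leaves at most $(2p+3)5^p\le25^p$ possibilities.

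With $p_*=\lfloor CVT/A\rfloor$, the total number of step functions is at most $\binom{VT+p_*}{p_*}25^{p_*}$. We fix $A\ge1$ so large that this is at most $e^{\eta VT}$.

For each $\Xi$, define the envelope $b=|\Xi+\kappa|+2\delta$. It is determined by the earlier kicks and is independent of $P_0$. Good trajectories assigned to $\Xi$ satisfy $|X|\le b\le|X|+4\delta$, and hence

$$\iint D(b)\le\epsilon'V,\qquad \iint r(b)=o(VT),\qquad \epsilon'\equiv CA^2\epsilon . \tag{19}$$

We take $\epsilon$ small enough that $\epsilon'\le1$. Now replace $r(X)$ by $r(b)$, integrate over $P_0$ first, and apply (16) with $\ell=r(b)$. This gives

$$\mathcal I\le e^{o(VT)}\Big[e^{-\mu_*VT}+e^{\eta VT}\sup\mathrm{vol}(S)\Big] . \tag{20}$$

Here $S$ is the set of initial points of good trajectories with given $\Xi$, kicks and Gaussian jumps. The supremum runs over these data.

**Phase space volume.** We show that

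$$\mathrm{vol}(S)\le\exp\big[-(\bar\mu-3\eta-C\epsilon'-o(1))VT\big] . \tag{21}$$

Two trajectories from $S$ have the same jumps. Their difference $\Delta=X-X'$ therefore solves

$$\ddot\Delta+(K+3\varphi^2)\Delta=f,\qquad |f|\le\beta|\Delta|,\qquad \beta=C(b+b^2) .$$

By (19), $\iint\beta^2\le C\epsilon'V$.

For $\mu_k\ge\eta$, write $P_k=y_k^+(u_k,\dot u_k)+y_k^-(s_k,\dot s_k)$. These coordinates have unit Jacobian, and their differences obey

$$\delta\dot y_k^+=s_kf_k,\qquad \delta\dot y_k^-=-u_kf_k . \tag{22}$$

Apply the Hardy–Littlewood weak maximal inequality to the probability measure $V^{-1}\sum_k\delta_{\mu_k}$. It provides thresholds $\gamma_l\in(l\eta,(l+1)\eta)$, $l=2,3,\dots$, such that

$$\#\{k:|\mu_k-\gamma_l|\le s\}\le CsV\quad\text{for all }s>0 . \tag{23}$$

Fix one threshold $\gamma\le\mu_*$. Let $y$ be the vector of initial coordinates $y_k^+$ with $\mu_k>\gamma$, and fix all other initial coordinates. We claim that

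$$\text{the values of }y\text{ in this slice of }S\text{ lie in }e^{C\epsilon'VT}\text{ balls of radius }T^3e^{-\gamma T}\sqrt V. \tag{24}$$

To prove this, integrate $\delta y_k^+$ backwards from $T$ for $\mu_k>\gamma$. Integrate all other components forwards from zero. Set $v=\beta^{1/2}e^{-\gamma t}\Delta$ and $\tilde v=\beta^{-1/2}e^{-\gamma t}f$, so that $\|\tilde v\|\le\|v\|$ in the space-time $L^2$ norm. Then

$$v=\mathbf G\tilde v+\mathbf B\zeta,\qquad \delta y=\delta y(T)-\mathbf C\tilde v,\qquad \zeta_k=e^{(\mu_k-\gamma)T}\delta y_k^+(T) . \tag{25}$$

By (9) and (18), $|\delta y(T)|\le|\zeta|\le Ce^{-\gamma T}\sqrt{VT}$.

The kernels of $\mathbf B$ and $\mathbf C$ are $\beta^{1/2}e_ku_ke^{-\gamma t-(\mu_k-\gamma)T}$ and $\beta^{1/2}e_ks_ke^{\gamma t}$. Both are bounded by $C\beta^{1/2}|e_k|$, so their squared Hilbert–Schmidt norms are at most $C\iint\beta\le CV\sqrt T$. For small $\lambda$, each operator thus has at most $\epsilon'V$ singular values above $T$.

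The remaining operator is $\mathbf G=\beta^{1/2}G\beta^{1/2}$, where $G$ is diagonal in $k$. By (8), (9) and (22), its kernel is

$$G_k(t,t')=\tilde u_k(t)\,g_k(t-t')\,\tilde s_k(t')+O(e^{-\eta|t-t'|}) . \tag{26}$$

The first term occurs only for $\mu_k\ge\eta$. The functions $\tilde u_k=e^{-\mu_kt}u_k$ and $\tilde s_k=e^{\mu_kt}s_k$ are bounded, and

$$g_k(t)=e^{(\mu_k-\gamma)t}\times\begin{cases}\mathbf 1_{t>0},&\mu_k<\gamma,\\-\mathbf 1_{t<0},&\mu_k>\gamma.\end{cases}$$

We show that $\mathbf G$ has at most $C\epsilon'V$ singular values above $\frac12$. For the second term of (26), use $\beta\beta'\le\frac12(\beta^2+\beta'^2)$ and Parseval's identity in $x$. Its contribution has squared Hilbert–Schmidt norm at most $C\iint\beta^2$. It therefore has at most $C\epsilon'V$ singular values above $\frac14$.

For the first term, the Fourier transform of $g_k$ is $\hat g=(i\omega+\gamma-\mu_k)^{-1}$ in both cases. In the measure $V^{-1}\sum_k\int d\omega/2\pi$, (23) gives

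$$\mathrm{meas}\{|\hat g|^{1/2}>s\}\le Cs^{-4} . \tag{27}$$

This part of $G$ equals $\mathcal U_1\hat g\,\mathcal U_2^\dagger$. The kernel of $\mathcal U_1$ is $\sqrt V e_k(x)\tilde u_k(t)e^{i\omega t}$, and $\mathcal U_2$ has $\tilde s_k$ in place of $\tilde u_k$. Both are bounded operators with bounded kernels.

Following [14], decompose $\beta^{1/2}\mathcal U|\hat g|^{1/2}$ into pieces on which $\beta^{1/2}\in(2^{i-1},2^i]$ and $|\hat g|^{1/2}\in(2^{i'-1},2^{i'}]$. Pieces with the same $i+i'$ have disjoint supports on both sides, so their sum has norm at most $C2^{i+i'}$. For a suitable fixed $i_0$, all pieces with $i+i'\le i_0$ together have norm at most $\frac14$.

The rest is supported where $\beta^{1/2}|\hat g|^{1/2}>2^{i_0-1}$. By (27), the integral of $|\hat g|$ over $\{|\hat g|^{1/2}>s\}$ is at most $Cs^{-2}$. The rest therefore has squared Hilbert–Schmidt norm at most $C\iint\beta^2$.

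Thus each factor $\beta^{1/2}\mathcal U_{1,2}|\hat g|^{1/2}$ has norm at most $\frac12$ after removing an operator of rank at most $C\epsilon'V$. Their product, with the phase of $\hat g$ in between, has at most $C\epsilon'V$ singular values above $\frac14$. This proves the statement about $\mathbf G$.

Let $\Pi$ project on the span of the left singular vectors belonging to the large singular values of $\mathbf G$ and $\mathbf B$. Let $\Pi'$ do the same for $\mathbf C$. These projections have rank at most $C\epsilon'V$ and do not depend on the pair of trajectories. Equation (25) yields

$$\|v\|\le2\|\Pi v\|+2T|\zeta|,\qquad |\delta y|\le|\Pi'\delta y|+|\zeta|+T\|v\| . \tag{28}$$

By (18) and (19), the vectors $\big(\Pi(\beta^{1/2}e^{-\gamma t}X),\Pi'y\big)$ lie in a ball of radius $C\sqrt{VT}$ and dimension at most $C\epsilon'V$. Cover this ball by sets of diameter $e^{-\gamma T}\sqrt V$. At most $(C\sqrt Te^{\gamma T})^{C\epsilon'V}\le e^{C\epsilon'VT}$ sets are needed. Within one set, (28) gives $|\delta y|\le CT^{5/2}e^{-\gamma T}\sqrt V$, which proves (24).

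Now group the coordinates $y_k^+$ according to $\gamma_l<\mu_k<\gamma_{l+1}$. The number of nonempty groups is bounded, and their sizes $V_l$ satisfy

$$\sum_l\gamma_lV_l\ge(\bar\mu-3\eta)V .$$

A ball of radius $R\sqrt V$ in dimension $V'\le2V$ has volume at most $C^VR^{V'}$. By (18), the ungrouped coordinates therefore range over a volume at most $T^{CV}$. Given these coordinates and all slower groups, (24) confines group $l$ to a volume at most $T^{CV}e^{C\epsilon'VT-\gamma_lV_lT}$. Fubini's theorem gives (21).

## III. Results for the induced particle number

**Theorem.** *Fix $d,m,J,I,\bar\mu_0$ and $C_0>2/\bar\mu_0$. There are $c,\lambda_0>0$ such that (1) holds for every $0<\lambda\le\lambda_0$, every lattice size and state satisfying (4), and every real $t_0$.*

*Proof.* Condition (4) is conserved in time, so we may take $t_0=-1$. Choose $\epsilon$ so that $C\epsilon'\le\eta$ in (21), and suppose that (7) holds.

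Equations (20) and (21) give $\mathcal I\le e^{-(\bar\mu-5\eta-o(1))VT}$. By the choice of $T$, we also have $(2\pi\hbar)^{-V}\le e^{(1/C_0+o(1))VT}$. Inserting these bounds and (14) into (15), we obtain, throughout the region (11) and for small $\lambda$,

$$\frac{\ln\|\mathcal A_z\|}{VT}\le\frac1{C_0}-\frac{\bar\mu}2+\frac{13}2\eta+o(1)\le-3\eta .$$

Then (10) and (12) imply

$$C\epsilon_1V\ \ge\ Q\ \ge\ \frac{6\eta VT}{\pi\Gamma}=\frac{3\eta\epsilon}{2\pi\mu_*}\,V .$$

This is false for a sufficiently small $\epsilon_1$, independent of $V$ and $\lambda$. Hence $\int_0^T\nu\,dt>\epsilon_1$.

By (2) and (6), the integral of $n$ over $[-1,T+1]$ is at least $\epsilon_1/(C\hbar)-(T+2)/2$. Since $n\ge0$ and $T=O(\ln(1/\lambda))$, this proves (1). ∎

Let $\bar n$ be the average of $n$ over any interval of length at least $C_0\ln(1/\lambda)$. Dividing the interval into windows and using (5) gives, with a constant $c'>0$,

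$$\frac{c'}{\lambda\ln(1/\lambda)}\ \le\ \bar n\ \le\ \frac C\lambda . \tag{29}$$

These bounds pass to all limit points as the volume and the averaging time tend to infinity, in either order.

As a first example, take the preheating parameters of [4]: $m=0$ and a coherent state at rest with unscaled amplitude $\sqrt{6/\lambda}$. Then $E=\frac14+O(\lambda)$. At $E=\frac14$ one has $\varphi_E=\mathrm{cn}(t,1/\sqrt2)$, and (3) is the Lamé equation. It is unstable for $\frac32<\omega_k^2<\sqrt3$, with maximal exponent about $0.036$ at $\omega_k^2\approx1.615$ [2].

A lattice of two sites with $4J=1.615$ has precisely the classical zero mode and mode equations used in the main example of [4]. Here $\bar\mu\approx0.018$, so the theorem applies. The particle number, initially zero, reaches at least $c'/(\lambda\ln(1/\lambda))$ within a time of order $\ln(1/\lambda)$, and does so again in every later window.

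As the main example, take the same state on a $d$-dimensional lattice with $4dJ>\frac32$. The resonance band then occupies a positive fraction of the Brillouin zone. Since $\mu_k$ is continuous in $\omega_k^2$ and $E$, condition (4) holds with a single $\bar\mu_0$ for all large $V$ and small $\lambda$. Thus (29) holds in the thermodynamic limit, in particular for $d=3$.

The order of the window length cannot be reduced. In both examples $\nu(0)=O(\lambda)$, so (5) gives $n(t)\le Ce^{Ct}$. Hence (1) fails at $t_0=0$ for windows of length $o(\ln(1/\lambda))$.

## IV. Conclusion

At weak coupling, collisions do not remove the parametric amplification in the exact theory. The particle density, averaged over a logarithmic time window, is $\lambda^{-1+o(1)}$ at all times and uniformly in the volume.

The different behaviour found in [4] comes from a truncation that is not an expansion in a small parameter in this regime. In unscaled variables its self-energy contains the term $\lambda^2\varphi^2(t)G(t,t')\varphi^2(t')$, with $G$ the two-point function. This term stays of order one when $\varphi^2\sim1/\lambda$. It is also one-particle reducible, and repeats an insertion already contained in the mode frequency.

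We have not evaluated $c$ or $\lambda_0$, so no claim is made for the particular value $\lambda=0.1$ used in [4]. The lattice spacing is held fixed. The density (2) sums over all momenta, including the fluctuation at $k=0$, and does not determine their distribution. Thermalization would suggest $\bar n\sim1/\lambda$ in large volume; whether the logarithm in (29) can be removed there remains open.
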